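\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{ques}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\vr}[2]{\mathcal{VR}(#1;#2)}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Mod}{\mathrm{Mod}}

\begin{document}

\title[Vietoris-Rips complexes for arbitrary word metrics]{On the Vietoris-Rips Complexes of Right-Angled Artin Groups and Braid Groups with Arbitrary Word Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20F65, 55P10, 55N31; Secondary 20F36, 57M07}
\keywords{Vietoris-Rips complex, contractible, word metric, right-angled Artin group, braid group, mapping class group}

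\begin{abstract}
Rips proved that, for every finite generating set of a hyperbolic group, the Vietoris-Rips complexes are contractible at all large scales. We determine the right-angled Artin groups for which this statement is true: they are those whose defining graph is a block graph. Every other right-angled Artin group has a finite generating set for which no Vietoris-Rips complex is contractible. Thus Rips's theorem holds for $\Z^n$ and $F_2\times\Z$, and fails for $F_2\times\Z^2$ and $F_2\times F_2$. It follows that contractibility at large scales depends on the generating set, which settles a problem raised by Li and S\'anchez Salda\~na and the strong form of a question of Hulbert and Zaremsky.

We also prove that Rips's theorem holds for the braid group $B_n$ if and only if $n\le 3$, and that it fails for the mapping class group of every surface of complexity at least $3$.
\end{abstract}

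\maketitle

\section{Introduction}

The Vietoris-Rips complex of a metric space at scale $r\ge0$ has a simplex for each finite subset of diameter at most $r$. It goes back to Vietoris \cite{Vietoris}. For a group $G$ with the word metric of a finite generating set $S$, we denote it by $\vr{G,S}{r}$. The group acts properly and cocompactly on this complex, so its contractibility is a strong finiteness property of $G$. Following \cite{LS}, the pair $(G,S)$ is of \emph{type} $\mathsf R$ if $\vr{G,S}{r}$ is contractible for all large $r$. We say that $G$ has the \emph{Rips property} if $(G,S)$ is of type $\mathsf R$ for every finite generating set $S$. Rips's theorem says that hyperbolic groups have this property \cite[Proposition III.$\Gamma$.3.23]{BH}.

Recent work has aimed to carry this theorem beyond hyperbolic groups. Answering a question of Zaremsky \cite{Zar22}, Virk \cite{Virk} proved that $\Z^n$ with its standard generators is of type $\mathsf R$. Zaremsky \cite{Zar26} gave a Morse theoretic proof with a smaller threshold, and Gupta, Sarkar and Shukla \cite{GSS} obtained the optimal threshold $r\geq n$ for $n\le5$. Lattices in normed spaces and affine Coxeter groups are studied in \cite{WZ} and \cite{DZ}. Li and S\'anchez Salda\~na \cite{LS} proved type $\mathsf R$ for two-dimensional right-angled Artin groups with their standard generators, and Hulbert and Zaremsky \cite{HZ} independently treated the scale $2$. By the theory of Helly groups, every right-angled Artin group is of type $\mathsf R$ for some generating set \cite[Theorem 4.1 and Lemma 5.20]{Helly}.

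Unlike Rips's theorem, these results on right-angled Artin groups concern particular generating sets. Li and S\'anchez Salda\~na point out in \cite[Section 1]{LS} that they know of no group for which type $\mathsf R$ depends on the generating set. Hulbert and Zaremsky ask the following, as the strong form of \cite[Question 1.1]{HZ}.

\begin{ques}[Hulbert--Zaremsky]\label{q:main}
Let $G$ act properly and cocompactly on a contractible complex. Does every finite generating set $S$ admit a scale $r$ at which $\vr{G,S}{r}$ is contractible?
\end{ques}

Our main result decides this for every right-angled Artin group $A_\Gamma$. A graph is a \emph{block graph} if the vertices of each of its cycles are pairwise adjacent. Complete graphs and forests are examples.

\begin{theorem}{\rm (Theorems \ref{thm:block} and \ref{thm:classification})}\label{thm:A}
For a finite graph $\Gamma$, the following are equivalent.
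\begin{itemize}
\item[(i)] $A_\Gamma$ has the Rips property.
\item[(ii)] For every finite generating set $S$, some $\vr{A_\Gamma,S}{r}$ is contractible.
\item[(iii)] $\Gamma$ is a block graph.
\end{itemize}
If these hold, then every group containing $A_\Gamma$ with finite index has the Rips property.
\end{theorem}

Hence the answer to Question \ref{q:main} is negative, and type $\mathsf R$ depends on the generating set of $A_\Gamma$ exactly when $\Gamma$ is not a block graph. The smallest examples are $F_2\times\Z^2$ and $F_2\times F_2$. Since $F_2\times\Z$ has the Rips property, the property is not preserved by taking a product with $\Z$. The methods also apply to other groups.

\begin{theorem}{\rm (Theorem \ref{thm:braid})}\label{thm:B}
The braid group $B_n$ has the Rips property if $n\le3$. If $n\ge4$, it has a finite generating set $S$ such that no $\vr{B_n,S}{r}$ is contractible.
\end{theorem}

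The \emph{complexity} of a connected orientable surface of genus $g$, having $p$ punctures and boundary components in total, is $3g-3+p$.

\begin{theorem}{\rm (Theorem \ref{thm:mcg})}\label{thm:C}
Let $G$ be the mapping class group of a surface of complexity at least $3$, or a direct product of two finitely presented acylindrically hyperbolic groups. Then $G$ has a finite generating set $S$ such that $H_2(\vr{G,S}{r})\ne0$ for all $r\ge1$.
\end{theorem}

To prove contractibility, we use Zaremsky's criterion, which asks for a suitable center of every large finite set. For $\Z^n$ he found one using Helly's theorem \cite{Zar26}. For a block graph, $A_\Gamma$ is a tree of lattices glued along lines or points. We show that in any word metric the distance from a point is almost convex on each lattice, even if the point is far from it. An inequality along the gluing lines then selects a lattice in which Helly's theorem applies.

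To prove non-contractibility, we choose generators that make travel along the cosets of a subgroup very fast. The difficulty is to exclude shortcuts through other cosets at all scales at once. In $F_2\times\Z^2$ we obtain a tetrahedron which is a maximal simplex, and detect it with a cross-polytope, a standard device (see, for instance, \cite{AV}). For cycle graphs we obtain $2$-cocycles from the Dicks--Leary relators \cite{DL} of the Bestvina--Brady subgroups \cite{BB}.

Section \ref{sec:prelim} fixes notation and collects basic facts. Section \ref{sec:block} treats block graphs. Sections \ref{sec:diamond} and \ref{sec:cycle} treat the two obstructions and complete the proof of Theorem \ref{thm:A}. Theorems \ref{thm:B} and \ref{thm:C} are proved in Section \ref{sec:mcg}, and Section \ref{sec:end} lists some questions.

\section{Preliminaries}\label{sec:prelim}

Generating sets are finite and symmetric, and homology has integer coefficients. We write $d$ for the word metric under consideration. Since $d$ takes integer values, it suffices to consider integer scales.

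\begin{proposition}[{\cite[Theorem 3.1]{Zar26}}]\label{prop:Zar}
Suppose that for every large $r$ there is $\rho<r$ with the following property. For each $\sigma\subseteq G$ of diameter $r$, the set $\{z\in G: d(z,x)\le\rho\text{ for all }x\in\sigma\}$ contains a point that is within distance $r$ of all its other points. Then $(G,S)$ is of type $\mathsf R$.
\end{proposition}

The group $A_\Gamma$ is generated by the vertices of $\Gamma$, subject to the relations that adjacent vertices commute. Its standard Cayley graph is the $1$-skeleton of a CAT(0) cube complex $X_\Gamma$. Cosets of subgroups generated by sets of vertices are convex in it. All edges dual to one hyperplane have the same label $v$, and lie in one coset of the centralizer of $v$. We refer to \cite{Charney} for background.

Let $C_m$ be the cycle graph on $m$ vertices. The \emph{diamond} is the complete graph on four vertices with an edge removed. Its group is $F_2\times\Z^2$.

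\begin{lemma}\label{lem:graph}
A graph that is not a block graph contains an induced diamond or an induced $C_m$ with $m\ge4$.
\end{lemma}
\begin{proof}
Take a shortest cycle containing two non-adjacent vertices. If it has a chord, then the chord divides it into two shorter cycles, each spanning a clique. The ends of the chord and the two non-adjacent vertices then span a diamond.
\end{proof}

\begin{lemma}\label{lem:reduce}
\begin{itemize}
\item[(i)] If $H_k(\vr{G,S}{r})\neq0$ for all large $r$, then there is a generating set $S'$ with $H_k(\vr{G,S'}{r})\ne0$ for all $r\ge1$.
\item[(ii)] If $\Gamma'$ is an induced subgraph of $\Gamma$ and $S'$ generates $A_{\Gamma'}$, then there is a generating set $S$ of $A_\Gamma$ such that $\vr{A_{\Gamma'},S'}{r}$ is a retract of $\vr{A_\Gamma,S}{r}$ for all $r$.
\end{itemize}
\end{lemma}
\begin{proof}
For (i), let $S'$ consist of the non-trivial elements of $S$-length at most $j$, with $j$ large. Then $\vr{G,S'}{r}=\vr{G,S}{jr}$ for integers $r$. For (ii), add to $S'$ the vertices outside $\Gamma'$ and their inverses. The inclusion and the homomorphism killing these vertices are both $1$-Lipschitz.
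\end{proof}

All our negative examples use the following construction. Fix a generating set $S_0$ of $G$ and a finite symmetric set $E\subseteq G$. Let $\G$ be the Cayley graph with edges labelled by $E\sqcup S_0$. For a path in $\G$, we write $e$ for the number of its $E$-letters and $n$ for the number of its $S_0$-letters. It is an \emph{$E$-path} if $n=0$. For a positive integer $M$, put
\[
S_M=S_0\cup\{\text{non-trivial products of at most $M$ elements of $E$}\},
\]
and call $e+Mn$ the \emph{weight} of the path. In the word metric of $S_M$, points at distance $k$ are joined by a path of weight at most $Mk$. Conversely, the ends of an $E$-path of length at most $Mk$ are at distance at most $k$.

\section{The complex $\vr{A_\Gamma,S}{r}$, $\Gamma$ a block graph}\label{sec:block}

Throughout this section, $\Gamma$ is a block graph with clique number $N$, the group $G$ contains $A_\Gamma$ with finite index, and $S$ is any generating set of $G$. On $A_\Gamma$, the metric $d$ is bi-Lipschitz equivalent to the standard one.

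The maximal cliques of $\Gamma$ can be ordered so that each meets the union of the earlier ones in at most one vertex. So $A_\Gamma$ is the fundamental group of a finite tree of groups, with the maximal clique subgroups as vertex groups, and with each edge group trivial or generated by a vertex of $\Gamma$. Let $\T$ be the Bass--Serre tree. We call the cosets corresponding to its vertices \emph{flats}, and those corresponding to its edges \emph{lines}. A line may be a single point, and it is contained in both adjacent flats.

Let $\T_0\subseteq\T$ be the fundamental domain. All vertices and edges of $g\T_0$ are cosets containing $g$, and $g\T_0$ meets $gv\T_0$ for every vertex $v$ of $\Gamma$. Hence a path in the standard Cayley graph from a flat $P$ to a flat $P'$ meets the lines of the geodesic $[P,P']\subseteq\T$ in order. For each $x\in G$, choose a flat $P(x)$ nearest to $x$. Every $S$-path is shadowed by a standard path, so there is a constant $D$ such that $d(x,P(x))\le D$ and
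\begin{equation}\label{eq:sep}
\begin{gathered}
\text{every $S$-path from $x$ to $y$ passes within $D$}\\
\text{of the lines of $[P(x),P(y)]$, in order.}
\end{gathered}
\end{equation}
The constant does not depend on the choice of nearest flats.

We regard each flat as the lattice $\Z^k$ in $\R^k$, where $k\le N$. A \emph{rounding} of a point of $\R^k$ is a lattice point that differs from it by less than $1$ in each coordinate. The function $u\mapsto d(1,u)$ is subadditive on $\Z^k$, so it differs from the norm $\lim_j d(1,ju)/j$ by $o(|u|)$. Consequently, if $p,q$ lie in a flat, $d(p,q)=O(T)$, and $m_\lambda$ is a rounding of $p+\lambda(q-p)$, then uniformly
\begin{equation}\label{eq:straight}
d(m_\lambda,m_{\lambda'})\le|\lambda-\lambda'|\,d(p,q)+o(T)\qquad(0\le\lambda,\lambda'\le1).
\end{equation}

\begin{lemma}\label{lem:midpoint}
Let $x\in G$, let $p,q$ lie in a flat $P$, and let $m$ be a rounding of $(p+q)/2$. Put $T=d(x,p)+d(x,q)$. Then $d(x,m)\le T/2+o(T)$, uniformly in all choices.
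\end{lemma}

\begin{proof}
Suppose there are $\epsilon>0$ and a sequence of examples with $T\to\infty$ and $d(x,m)\ge(1/2+\epsilon)T$. We suppress the index of the sequence. Moving $x$ a bounded distance and decreasing $\epsilon$, we may assume that $x\in A_\Gamma$.

\smallskip
\noindent\textbf{Step I:} We synchronize geodesics from $x$ to $p$ and from $x$ to $q$.

Let $\ell_1,\dots,\ell_k$ be the lines of $[P(x),P]$. By \eqref{eq:sep}, there are $p_j,q_j\in\ell_j$ within $D$ of the two geodesics, at non-decreasing times $a_j$ and $b_j$ respectively. Add $p_0=q_0=x$, $p_{k+1}=p$ and $q_{k+1}=q$, with their times. The four points $p_j,q_j,p_{j+1},q_{j+1}$ lie in one flat. Assign the data $(p_j,q_j,a_j/T,b_j/T)$ to the parameter $(a_j+b_j)/T$, interpolate linearly, and round. Points assigned to the same parameter move by at most $2D$, so we may choose among them, keeping the first and last data.

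For $t\in[0,1]$ we obtain points $p(t),q(t)$ in a common flat, and non-decreasing functions with $a(t)+b(t)=t$. Applying \eqref{eq:straight} to the first and last pieces of an interval $[s,t]$ gives
\begin{equation}\label{eq:sync}
\begin{aligned}
d(p(s),p(t))&\le(a(t)-a(s))T+o(T),\\
d(q(s),q(t))&\le(b(t)-b(s))T+o(T).
\end{aligned}
\end{equation}
The element $\Delta(t)=p(t)^{-1}q(t)$ lies in a clique subgroup. We identify such elements with their exponent vectors in $\Z^{V(\Gamma)}$, and put $m(t)=p(t)\lfloor\Delta(t)/2\rfloor$.

Take limits along a non-principal ultrafilter. We keep the names $a,b$ for the limits of these functions, and put
\[
\delta(t)=\lim\Delta(t)/T,\qquad f(t)=\lim d(x,m(t))/T.
\]
Then $f(0)=0$ and $f(1)\ge1/2+\epsilon$. The vector $\Delta(t)$ is the difference of the abelianizations of $q(t)$ and $p(t)$, so $\delta$ is Lipschitz by \eqref{eq:sync}.

\smallskip
\noindent\textbf{Step II:} We show that $f$ is Lipschitz.

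By \eqref{eq:sync}, there is a constant $\kappa$ such that at most $\kappa|t-s|T+o(T)$ hyperplanes separate $p(s)$ from $p(t)$ or $q(s)$ from $q(t)$. Suppose $|\delta_v(s)|>\kappa|t-s|$. Then, for almost all terms, some hyperplane labelled $v$ separates both $p(s)$ from $q(s)$ and $p(t)$ from $q(t)$. The two flats containing these pairs contain edges dual to it, so they lie in the same coset of the centralizer of $v$. Thus $v$ commutes with $u=p(s)^{-1}p(t)$.

Let $I$ be any set of such vertices $v$, and let $J$ be its complement. Note that $I$ is a clique. Write $\Delta=\Delta_I+\Delta_J$ for the corresponding splitting. Then
\begin{equation}\label{eq:increments}
\begin{aligned}
q(s)^{-1}q(t)&=\Delta_J(s)^{-1}\cdot u\cdot\bigl(\Delta_I(t)-\Delta_I(s)\bigr)\cdot\Delta_J(t),\\
m(s)^{-1}m(t)&=\lfloor\tfrac12\Delta_J(s)\rfloor^{-1}\cdot u\cdot\bigl(\lfloor\tfrac12\Delta_I(t)\rfloor-\lfloor\tfrac12\Delta_I(s)\rfloor\bigr)\cdot\lfloor\tfrac12\Delta_J(t)\rfloor.
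\end{aligned}
\end{equation}
For $I=\{v:|\delta_v(s)|>\kappa|t-s|\}$, every factor has length $O(|t-s|)T+o(T)$. Hence $f$ is Lipschitz.

\smallskip
\noindent\textbf{Step III:} We show that $f'\le1/2$ almost everywhere.

For almost every $s$, the functions $a,b,\delta,f$ are differentiable at $s$, and $\delta_v'(s)=0$ whenever $\delta_v(s)=0$. Fix such an $s$, and let $I=\{v:\delta_v(s)\ne0\}$. Put $t=s+h$ and $t'=s+2h$, with $h>0$ small. By Step II, the vertices in $I$ commute with $u_1=p(s)^{-1}p(t)$ and $u_2=p(t)^{-1}p(t')$. At the three parameters we have $\delta_J=o(h)$, and
\[
\tfrac12\bigl(\delta_I(t')-\delta_I(s)\bigr)=\delta_I(t')-\delta_I(t)+o(h).
\]
So, up to errors $o(h)T+o(T)$, the identities \eqref{eq:increments} give
\begin{align*}
d(m(s),m(t'))&\le d(1,u_1)+d\bigl(1,u_2\cdot(\Delta_I(t')-\Delta_I(t))\bigr)\\
&\le d(p(s),p(t))+d(q(t),q(t')).
\end{align*}
By \eqref{eq:sync}, $f(s+2h)-f(s)\le h\,a'(s)+h\,b'(s)+o(h)=h+o(h)$. Therefore $f'(s)\le1/2$, and $f(1)\le1/2$, a contradiction.
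\end{proof}

\begin{lemma}\label{lem:convex}
There is a function $\eta(r)=o(r)$, with $\eta(r)\ge2D$, having the following property. If $p_1,\dots,p_j$ lie in one flat and within $3r$ of $x\in G$, and $p$ is a rounding of a convex combination $\sum\lambda_ip_i$, then
\[
d(x,p)\le\sum\lambda_i\,d(x,p_i)+\eta(r).
\]
\end{lemma}
\begin{proof}
By Carath\'eodory's theorem, applied to the points $(p_i,d(x,p_i))$, we may assume that $j\le N+2$. Replacing the $\lambda_i$ by nearby multiples of $2^{-s}$ with sum $1$ changes both sides by $O(2^{-s}r+1)$. For fixed $s$, the resulting inequality follows, with error $o(r)$, from $s$ rounds of Lemma \ref{lem:midpoint}. Since $s$ is arbitrary, the lemma follows.
\end{proof}

Now let $r$ be large enough that $\eta=\eta(r)\le r/3$, and let $\sigma\subseteq G$ have diameter $r$. Put
\[
R(z)=\max_{x\in\sigma}d(z,x),\qquad Z=\{z\in G:R(z)\le r\}.
\]
The set $Z$ is finite and contains $\sigma$. Call a point $p$ \emph{inner} if $d(z,p)\le R(z)+3\eta$ for all $z\in Z$. We say that a flat or a line \emph{serves} $x\in\sigma$ if it contains an inner point $p$ with $d(x,p)\le 5r/6+3\eta$.

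\begin{lemma}\label{lem:line}
If $a,b\in\sigma$ and $\ell$ is a line of $[P(a),P(b)]$, then $\ell$ serves $a$ or $b$.
\end{lemma}

\begin{proof}
For $z\in Z$, let $I_z$ be the smallest interval of $\ell$ containing all $p\in\ell$ with $d(z,p)\le R(z)+2\eta$. By Lemma \ref{lem:convex}, every point of $I=\bigcap_{z\in Z}I_z$ is inner.

We first show that $I\ne\emptyset$. For each $z\in Z$, the line $\ell$ lies on $[P(z),P(c)]$ for some $c=c_z\in\{a,b\}$. Choose $p_z\in\ell$ within $D$ of a geodesic from $z$ to $c$, and put $k_z=d(p_z,c)\le r+D$. Then
\begin{equation}\label{eq:pz}
d(z,p_z)\le R(z)-k_z+2D,\qquad d(z',p_z)\le R(z')+k_z\quad\text{for all }z'\in Z.
\end{equation}
Given $z,z'\in Z$, take a rounding of $(k_{z'}p_z+k_zp_{z'})/(k_z+k_{z'})$, or take $p_z$ if the denominator is zero. When the bounds \eqref{eq:pz} are inserted in Lemma \ref{lem:convex}, the terms $k_z$ and $k_{z'}$ cancel, so this point lies in $I_z\cap I_{z'}$. Finitely many pairwise intersecting intervals have a common point, so $I\ne\emptyset$.

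Choose $q\in\ell$ within $D$ of a geodesic from $a$ to $b$. It is within $r/2+D$ of $a$ or of $b$. If $q\in I$, we are done. Otherwise, the point $m$ of $I$ nearest to $q$ along $\ell$ is also the point of some $I_z$ nearest to $q$. By symmetry, assume that $c_z=b$. Put $l=d(q,a)$, so that
\[
d(z,q)\le R(z)+l,\qquad d(b,q)\le r-l+2D.
\]
Since $q\notin I_z$, we have $l>0$. Let $\theta=l/(k_z+l)$. The same cancellation shows that a rounding of $q+\theta(p_z-q)$ lies in $I_z$. Hence $m$ is a rounding of $q+\lambda(p_z-q)$ for some $0\le\lambda\le\theta$. As $\lambda(k_z+l)\le l$, Lemma \ref{lem:convex} gives
\begin{align*}
d(b,m)&\le\lambda k_z+(1-\lambda)(r-l+2D)+\eta\le(1-\lambda)r+2\eta,\\
d(q,m)&\le\lambda\,d(q,p_z)+\eta\le2\lambda r+2\eta.
\end{align*}
If $\lambda\ge1/6$, the first inequality shows that $\ell$ serves $b$. If $\lambda\le1/6$, the second shows that $m$ is within $r/3+r/2+3\eta$ of $a$ or of $b$.
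\end{proof}

\begin{lemma}\label{lem:flat}
Some flat serves every point of $\sigma$.
\end{lemma}
\begin{proof}
Suppose not, and consider the finite subtree of $\T$ spanned by the flats $P(x)$, $x\in\sigma$. For each of its vertices $P$, choose $x\in\sigma$ not served by $P$. Points within $D$ of $x$ are inner, so $P\ne P(x)$. Draw an arrow on the first edge of $[P,P(x)]$. A finite tree has more vertices than edges, so some edge $\ell$ receives arrows from both of its ends. These come from points $a,b\in\sigma$ such that $\ell$ lies on $[P(a),P(b)]$. Since $\ell$ is contained in both adjacent flats, it serves neither $a$ nor $b$. This contradicts Lemma \ref{lem:line}.
\end{proof}

\begin{theorem}\label{thm:block}
If $\Gamma$ is a block graph, then every group containing $A_\Gamma$ with finite index has the Rips property.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:flat}, there are inner points $p_x$, $x\in\sigma$, in one flat, with $d(x,p_x)\le5r/6+3\eta$. Let $K$ be their convex hull, and put $K_x=\frac1{N+1}p_x+\frac N{N+1}K$. Any $N+1$ of the sets $K_x$ contain the barycenter of the corresponding points $p_x$. By Helly's theorem, all the $K_x$ have a common point. Let $z_0$ be a rounding of it. For $x\in\sigma$ and $z\in Z$, Lemma \ref{lem:convex} gives
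\[
d(x,z_0)\le r-\frac{r}{6(N+1)}+4\eta,\qquad d(z,z_0)\le R(z)+4\eta.
\]
Put $\rho=r-r/(12(N+1))$. For large $r$ we have $4\eta\le r-\rho$. Then $R(z_0)\le\rho$, and $d(z,z_0)\le r$ whenever $R(z)\le\rho$. The result follows from Proposition \ref{prop:Zar}.
\end{proof}

\section{The complex $\vr{F_2\times\Z^2,S}{r}$}\label{sec:diamond}

We work in a setting that will also cover $B_4$. Recall that a real function $\tau$ on a group is a \emph{quasimorphism} if $\tau(xy)-\tau(x)-\tau(y)$ is bounded. Let $G$ be a finitely generated group containing $F\times\Z^2$, where $F$ is free on $a,b,g,h$ and $\Z^2$ has basis $\mathbf e_1,\mathbf e_2$. We assume the following.
\begin{itemize}
\item[(H1)] There is a homomorphism $\rho$ from $G$ to a finitely generated virtually free group $V$, injective on $F$ and trivial on $\Z^2$.
\item[(H2)] There are quasimorphisms $\alpha,\beta$ on $V$ and $\tau_1,\tau_2$ on $G$ such that, on $F\times\Z^2$ and up to bounded error, $\alpha\rho$ and $\beta\rho$ are the exponent sums of $a$ and $b$, and $\tau_1,\tau_2$ are the coordinates of $\Z^2$.
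\end{itemize}

For $s=\pm1$, put
\[
X_s=(g^{-s}ag^s,\,s\mathbf e_1),\qquad Y_s=(h^{-s}bh^s,\,s\mathbf e_2),
\]
and let $E$ consist of $g,h,X_\pm,Y_\pm$ and their inverses. We speak of $g$-, $h$-, $X$- and $Y$-letters. Take $S=S_M$, where $M$ is a large multiple of $4$. For a large integer $r$, define the even integer $L$ by $Mr=2L+4$, and put
\[
A_s=(a^{-L},\,sL\mathbf e_2),\qquad B_s=(b^{-L},\,sL\mathbf e_1),\qquad \sigma=\{A_+,A_-,B_+,B_-\}.
\]

\begin{lemma}\label{lem:cross}
The set $\sigma$ is a simplex of $\vr{G,S}{r}$, and it occurs with coefficient $\pm1$ in a $3$-cycle.
\end{lemma}
\begin{proof}
Call $(a^k,\pm k\mathbf e_1)$ and $(b^k,\pm k\mathbf e_2)$ \emph{runs} of size $|k|$. Since $(a^k,sk\mathbf e_1)=g^sX_s^kg^{-s}$, and similarly for $b$, a run has $E$-length at most $|k|+2$. Any two points of $\sigma$ differ by a product of two runs of size $L$. So $\sigma$ is a simplex.

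Put $A'_s=(b^{-L/2},-\frac{sL}2\mathbf e_2)$ and $B'_s=(a^{-L/2},-\frac{sL}2\mathbf e_1)$. Any two of these differ by two runs of size $L/2$. The elements
\[
A_{-s}^{-1}A_s'=\bigl(a^Lb^{-L/2},\tfrac{sL}2\mathbf e_2\bigr),\qquad B_{s'}^{-1}A_s'=\bigl(b^{L/2},-s'L\mathbf e_1-\tfrac{sL}2\mathbf e_2\bigr)
\]
are products of three runs of size $L/2$, and likewise with $A$ and $B$ interchanged. As $3L/2+6\le2L+4$, the complex contains the join of the four pairs $\{A_s,A_s'\}$, $\{B_s,B_s'\}$. This is a $3$-sphere with facet $\sigma$.
\end{proof}

We will show that $\sigma$ is maximal. Reduced words of $F$ map to uniform quasi-geodesics in $V$. Hence, for a suitable constant $C_0$, the following definition has the two properties stated after it. Call $z\in G$ \emph{$A$-exterior} if a geodesic in $V$ from $\rho(a^{-L})$ to $\rho(z)$ passes within $C_0$ of $1$, and define \emph{$B$-exterior} using $b^{-L}$. First, $(w,t)\in F\times\Z^2$ is $A$-exterior unless $w$ begins with $a^{-1}$, and $B$-exterior unless $w$ begins with $b^{-1}$. Second, every $z\in G$ is $A$-exterior or $B$-exterior, because the triangle with vertices $\rho(a^{-L})$, $\rho(b^{-L})$, $\rho(z)$ is thin.

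\begin{lemma}\label{lem:foreign}
If $M$ is large enough, independently of $r$, then the following hold.
\begin{itemize}
\item[(i)] If $z$ is $A$-exterior and is joined to $A_+$ and $A_-$ by paths of weight at most $2L+4$, then both are $E$-paths. The same is true with $B$ in place of $A$.
\item[(ii)] A path of weight at most $2L+4$ between two points of $F\times\Z^2$ whose $\mathbf e_1$-coordinates differ by $2L$ is an $E$-path.
\end{itemize}
\end{lemma}
\begin{proof}
The constants in this proof do not depend on $M$ or $L$. A path with $n$ letters from $S_0$ consists of these letters and $n+1$ $E$-paths. By (H2), each of $\alpha\rho$ and $\tau_1$ changes along it by at most the number of $X$-letters plus $O(n+1)$. The same holds for $\beta\rho$, $\tau_2$ and the $Y$-letters.

In (i), let the path from $A_s$ have $n_s$ letters from $S_0$. Since $V$ is quasi-isometric to a tree, the image of the path comes within bounded distance of $1$. So $\alpha\rho$ rises from $-L+O(1)$ to $O(1)$. Thus, for a constant $C$, the path has at least $L-C(n_s+1)$ $X$-letters and at least $|\tau_2(z)-sL|-C(n_s+1)$ $Y$-letters. Adding over $s$, with $n=n_++n_-$, we get
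\[
4L+8-Mn\ge4L-2C(n+2).
\]
This forces $n=0$ if $M>6C+8$. In (ii) we get $2L+4-Mn\ge2L-C(n+1)$, with the same conclusion.
\end{proof}

We fix such an $M$. The $F$-component of an $E$-word is found by writing out its letters in $a,b,g,h$ and cancelling freely; we fix one order of cancellation. The \emph{$g$-level} at a position of the $E$-word is the exponent sum of the preceding $g$-letters. A letter $X_s^{\pm1}$ at $g$-level $\gamma$ writes $a^{\pm1}$ after a prefix whose exponent sum in $g$ is $\gamma-s$. The $h$-level is defined in the same way.

\begin{lemma}\label{lem:switch}
Suppose an $E$-word represents $(w,t)$, where $t_1\ne0$, the reduced word $w$ does not contain $a^{\pm1}$, and the exponent sum of $g$ in $w$ is zero. Then the word has at least four $g$-letters. The same holds with $t_2,b,h$ in place of $t_1,a,g$.
\end{lemma}
\begin{proof}
The letters $a^{\pm1}$ cancel in pairs. A pair written by $X_s$ and $X_s^{-1}$ contributes nothing to $t_1$, so some pair is written by $X_+^{\pm1}$ and $X_-^{\mp1}$. The subword between two cancelling letters is trivial in $F$, so the $g$-levels of these two $X$-letters differ by $2$. The $g$-level begins and ends at $0$, so it changes at least four times.
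\end{proof}

\begin{lemma}\label{lem:maximal}
If $L>8$, then $\sigma$ is a maximal simplex of $\vr{G,S}{r}$.
\end{lemma}
\begin{proof}
Let $z$ be within distance $r$ of every point of $\sigma$, and choose paths of weight at most $2L+4$ from these points to $z$. By Lemma \ref{lem:foreign}(i), two of them are $E$-paths, so $z=(w,t)\in F\times\Z^2$. By symmetry, we may assume that $w$ does not begin with $a^{-1}$. Then $z$ is $A$-exterior, and the paths from $A_\pm$ are $E$-words $W_\pm$. Both have the reduced word $a^Lw$ as their $F$-component.

In each $W_s$, call the $L$ letters that write the surviving prefix $a^L$ \emph{principal}. The word $W_+W_-^{-1}$ represents $(1,-2L\mathbf e_2)$. So it has at least $2L$ $Y$-letters and, by Lemma \ref{lem:switch}, at least four $h$-letters. Its length is at most $4L+8$. Hence
\begin{equation}\label{eq:budget}
\begin{gathered}
\text{the $g$-letters and non-principal $X$-letters of $W_+$ and $W_-$}\\
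\text{number at most four in total.}
\end{gathered}
\end{equation}

A principal letter $X_s$ occurs at $g$-level $s$. So a word having both $X_+$ and $X_-$ as principal letters has at least three $g$-letters. By \eqref{eq:budget}, in one of $W_\pm$ all principal letters equal the same $X_{s}$. For this $s$ we have $|t_1-sL|\le4$.

Suppose $w$ does not begin with $b^{-1}$. Then $z$ is $B$-exterior, so the path from $B_{-s}$ is an $E$-word. It has at least $L$ $Y$-letters and at least $2L-4$ $X$-letters. This is impossible for $L>8$.

Thus $w$ begins with $b^{-1}$. In each of $W_\pm$, the $Y$-letter that writes this $b^{-1}$ comes after the principal letters and occurs at $g$-level $0$. So each word has at least two $g$-letters before that point. By \eqref{eq:budget}, there are no other $g$-letters, and all $X$-letters are principal. Therefore $t_1=sL$, the word $w$ does not contain $a^{\pm1}$, and its exponent sum in $g$ is zero.

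By Lemma \ref{lem:foreign}(ii), the path from $B_{-s}$ is an $E$-word. It represents $(b^Lw,\,2sL\mathbf e_1+t_2\mathbf e_2)$. It has at least $2L$ $X$-letters and, by Lemma \ref{lem:switch}, at least four $g$-letters. So it has no other letters. Hence $t_2=0$ and $b^Lw\in\langle a,g\rangle$. Since $b^Lw$ does not contain $a^{\pm1}$ and has exponent sum zero in $g$, it is trivial. We conclude that $z=B_s$.
\end{proof}

\begin{theorem}\label{thm:diamond}
A group $G$ satisfying {\rm(H1)} and {\rm(H2)} has a generating set $S$ with $H_3(\vr{G,S}{r})\ne0$ for all $r\ge1$. In particular, this holds for $F_2\times\Z^2$.
\end{theorem}
\begin{proof}
A cycle involving a maximal simplex is not a boundary. So the first statement follows from Lemmas \ref{lem:cross}, \ref{lem:maximal} and \ref{lem:reduce}(i).

For $F_2\times\Z^2$, let $\rho$ be the projection to $V=F_2=\langle u,v\rangle$, and put
\[
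a=u^2,\qquad b=v^2,\qquad g=vuv^{-1}u^{-1},\qquad h=uv^2u^{-1}v^{-2}.
\]
The elements $a,b,g,hb$ belong to the Schreier basis of the kernel of $F_2\to(\Z/2)^2$ for the transversal $\{1,u,v,uv\}$. So $a,b,g,h$ freely generate a free group. Let $\alpha,\beta$ be half the exponent sums of $u,v$, and let $\tau_1,\tau_2$ be the coordinates of $\Z^2$.
\end{proof}

\section{The complex $\vr{A_{C_m},S}{r}$, $m\ge4$}\label{sec:cycle}

We begin with a general criterion, using the notation $E,\G,e,n$ of Section \ref{sec:prelim}.

\begin{lemma}\label{lem:loops}
Let $G$ be finitely presented, let $w\colon H_1(\G)\to\Z$ be a homomorphism, and let $m,C>0$. Suppose that for every large integer $L$ there is a coset $U_L$ of $\langle E\rangle$ such that
\begin{itemize}
\item[(a)] $U_L$ contains an $E$-loop of length $mL$ on which $w\ne0$;
\item[(b)] every loop that meets $U_L$ and on which $w\ne0$ satisfies $e+C(n+1)\ge mL$.
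\end{itemize}
Then $G$ has a generating set $S$ with $H_2(\vr{G,S}{r})\ne0$ for all $r\ge1$.
\end{lemma}

\begin{proof}
Take $S=S_M$ with $M>2C+m$. By Lemma \ref{lem:reduce}(i), it suffices to treat large $r$. Put $L=\lfloor3Mr/m\rfloor$ and $U=U_L$. By (b), a loop that meets $U$ and has $w\ne0$ has weight
\[
e+Mn>3Mr-m-C+(M-C)n.
\]
Its weight is therefore greater than $2Mr$. If its weight is at most $3Mr$, then $n=0$, and the loop lies in $U$.

For each edge $\{p,q\}$ of $\vr{G,S}{r}$, choose a path in $\G$ between $p$ and $q$ of weight at most $M\,d(p,q)$. Each oriented triangle $\tau$ then determines a loop $\gamma_\tau$ of weight at most $3Mr$. Define a $2$-cochain by
\[
\omega(\tau)=\begin{cases}w(\gamma_\tau)&\text{if }\tau\subseteq U,\\0&\text{otherwise.}\end{cases}
\]
By the previous paragraph, $\omega(\tau)=w(\gamma_\tau)$ whenever $\tau$ meets $U$, and $\omega$ vanishes on triangles of perimeter at most $2r$.

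If a tetrahedron has at most two vertices in $U$, then $\omega$ vanishes on its faces. Otherwise every face meets $U$, and the four loops sum to zero in $H_1(\G)$. Hence $\omega$ is a cocycle.

Divide the loop in (a) into three arcs of length at most $Mr$. Each arc differs from the chosen path between its ends by a loop of weight at most $2Mr$ meeting $U$, on which $w$ vanishes. So the division points form a triangle $\tau$ with $\omega(\tau)\ne0$. Each edge of $\tau$ is homologous to an $S$-geodesic through triangles with vertices on that geodesic, and these have perimeter at most $2r$. Since $G$ is finitely presented, there is $r_0$ such that every $S$-loop bounds in $\vr{G,S}{r_0}$. If $2r\ge3r_0$, it follows that $\partial\tau$ bounds a chain on which $\omega$ vanishes. Thus $\omega$ is non-zero on a $2$-cycle.
\end{proof}

\begin{theorem}\label{thm:cycle}
For $m\ge4$, there is a generating set $S$ with $H_2(\vr{A_{C_m},S}{r})\neq0$ for all $r\ge1$.
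\end{theorem}

\begin{proof}
Let $v_i$, $i\in\Z/m$, be the vertices of $C_m$ in order. Let $S_0$ be the standard generating set, and let $E$ consist of the elements $v_{i+1}v_i^{-1}$ and their inverses. Let $\phi$ be the homomorphism to $\Z$ sending each $v_i$ to $1$, and put $U_L=v_1^L\langle E\rangle$. Then $\phi=L$ on $U_L$.

Map $\G$ to the square complex $X=X_{C_m}$ by reading each $E$-letter as the indicated word of length two. Since $X$ is contractible and $2$-dimensional, the image of a loop bounds a unique $2$-chain. Let $w$ be the coefficient in this chain of the square with vertices $1,v_1,v_1v_2,v_2$.

The words $(v_{i+1}v_i^{-1})^L$ lead from $v_i^L$ to $v_{i+1}^L$, and together form an $E$-loop of length $mL$ in $U_L$. Its filling consists of a staircase in each quadrant $\{v_i^jv_{i+1}^k:j,k\ge0\}$. So $w=\pm1$ on it, which proves (a).

For (b), consider a loop that meets $U_L$ and has $w\ne0$. We take $C=m+1$, and may assume that $n<L$. The image $\gamma$ of the loop in $X$ has length $2e+n$, and $\phi\ge L-n>0$ on it. Let $K$ be the support of its filling, and let $o$ be a vertex of $K$ minimizing $\phi$. Since $1\in K$, we have $\phi(o)\le0$, so $o\notin\gamma$. Every square of $K$ at $o$ is one of the squares $Q_i$ spanned by $[o,ov_i]$ and $[o,ov_{i+1}]$. The edge $[o,ov_i]$ is not on $\gamma$, so $Q_{i-1}\subseteq K$ if and only if $Q_i\subseteq K$. Hence $K$ contains all the $Q_i$.

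The hyperplane dual to $[o,ov_i]$ is the Cayley tree of the free group $\langle v_{i-1},v_{i+1}\rangle$, where the vertex $u$ corresponds to the edge $[ou,ouv_i]$. The squares of $K$ determine a finite subforest containing the edge $[1,v_{i+1}]$. Follow this edge away from $1$ to a leaf $u_i$ of the subforest. The edge $[ou_i,ou_iv_i]$ lies in exactly one square of $K$, so it is on $\gamma$. Therefore $u_i$ has standard length at least $\phi(u_i)\ge L-n$.

The unique geodesic word for $u_i$ begins with $v_{i+1}$. So for $i\ne j$, the vertex $o$ lies on a geodesic from $ou_i$ to $ou_j$. It follows that the $m$ sets of hyperplanes separating $o$ from the points $ou_i$ are pairwise disjoint, and that each of these hyperplanes separates two vertices of $\gamma$. Each is crossed at least twice by $\gamma$, so $2e+n\ge2m(L-n)$. This proves (b), and Lemma \ref{lem:loops} applies.
\end{proof}

\begin{theorem}\label{thm:classification}
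If $\Gamma$ is not a block graph, then there are a generating set $S$ and $k\in\{2,3\}$ such that $H_k(\vr{A_\Gamma,S}{r})\ne0$ for all $r\ge1$.
\end{theorem}
\begin{proof}
Combine Lemmas \ref{lem:graph} and \ref{lem:reduce}(ii) with Theorems \ref{thm:diamond} and \ref{thm:cycle}.
\end{proof}

For $r<1$ the complex is discrete. So Theorems \ref{thm:block} and \ref{thm:classification} prove Theorem \ref{thm:A}.

\section{The complexes $\vr{\Mod(\Sigma),S}{r}$ and $\vr{B_n,S}{r}$}\label{sec:mcg}

For these groups we apply the criteria of Sections \ref{sec:diamond} and \ref{sec:cycle} directly, without a retraction. On a free group with a given basis, let $\varepsilon$ denote the total exponent sum.

\begin{lemma}\label{lem:tree}
Let a finitely generated group $\Lambda$ act acylindrically, coboundedly and non-elementarily on a countable hyperbolic graph $Z$ with base vertex $o$. Then there are a free subgroup $F\le\Lambda$ of rank two, a tree $T$, a coarsely Lipschitz map $p\colon Z\to T$ and a Lipschitz function $\psi\colon T\to\R$ with the following properties. The map $f\mapsto p(fo)$ is a quasi-isometric embedding of $F$, and
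\[
\psi p(xfo)-\psi p(xo)=\varepsilon(f)+O(1)\quad\text{uniformly in }x\in\Lambda,\ f\in F.
\]
\end{lemma}

\begin{proof}
Let $N$ be the maximal finite normal subgroup of $\Lambda$. By \cite[Theorem 5]{MS}, there is a free subgroup $F$ of rank two such that $H=N\rtimes F$ is quasi-isometrically embedded in $Z$ and geometrically separated. The latter means that, for each $R$, the $R$-neighborhoods of $Ho$ and $xHo$, $x\notin H$, have uniformly bounded intersections. Extend $\varepsilon$ to a homomorphism on $H$ by killing $N$.

Regard each coset of $H$ as a copy of a Cayley graph of $H$, which is a quasi-tree. Nearest point projections between the sets $xHo$ satisfy the projection axioms of Bestvina, Bromberg and Fujiwara; see \cite[Section 4.5]{DGO}. By \cite[Theorems A and B]{BBF}, for each large parameter $K$ the cosets embed isometrically in a quasi-tree, with uniformly bounded projections to one another. By the distance formula \cite[Theorem 4.13]{BBF}, two points are at distance $O(K)$ in this quasi-tree if their projections to every coset are less than $K$ apart. Nearby points of $Z$ have uniformly close projections. So, for $K$ large, $xo\mapsto x$ defines a coarsely Lipschitz map from $Z$ to the quasi-tree. Let $p$ be its composition with a quasi-isometry to a simplicial tree $T$.

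Let $T_i$ be the convex hull in $T$ of the image of the coset $x_iH$. The maps $x_iH\to T_i$ are uniform quasi-isometries, and there is $D$ such that $T_i\cap T_j$ has diameter at most $D$ for $i\ne j$. Up to uniformly bounded error, $x_ik\mapsto\varepsilon(k)$ induces a uniformly Lipschitz function $\psi_i$ on $T_i$.

Choose a root of $T$, and let $y_i$ be the vertex of $T_i$ nearest to it. Assign an edge to $i$ if it lies in $T_i$ at distance greater than $D$ from $y_i$. An edge assigned to both $i$ and $j$ would give a segment of length greater than $D$ in $T_i\cap T_j$, leading towards the root. So each edge is assigned at most once. Let $\psi$ change as $\psi_i$ does along the edges assigned to $i$, and be constant along unassigned edges. On $T_i$, the function $\psi-\psi_i$ varies only within distance $D+1$ of $y_i$, so its oscillation is uniformly bounded. This gives the required estimate.
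\end{proof}

Our mapping classes preserve orientation, fix the boundary pointwise, and may permute the punctures.

\begin{theorem}\label{thm:mcg}
Let $G$ be a direct product of two finitely presented acylindrically hyperbolic groups, or $G=\Mod(\Sigma)$ with $\Sigma$ of complexity at least $3$. Then there is a generating set $S$ with $H_2(\vr{G,S}{r})\ne0$ for all $r\ge1$.
\end{theorem}

\begin{proof}
\noindent\textbf{Step I:} We construct commuting free subgroups $F=\langle v_1,v_3\rangle$ and $F'=\langle v_2,v_4\rangle$, coarsely Lipschitz maps $\pi\colon G\to T$ and $\pi'\colon G\to T'$ to trees, and Lipschitz functions $\psi,\psi'$ on these trees. With $\phi=\psi\pi$ and $\phi'=\psi'\pi'$, they will satisfy the following for $f\in F$ and $f'\in F'$.
\begin{itemize}
\item[(1)] The maps $\pi|_F$ and $\pi'|_{F'}$ are quasi-isometric embeddings. The points $\pi(ff')$ and $\pi'(ff')$ are uniformly close to $\pi(f)$ and $\pi'(f')$ respectively.
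\item[(2)] For $x\in G$, the pair $(\phi(xff')-\phi(x),\,\phi'(xff')-\phi'(x))$ is uniformly close to $(\varepsilon(f),\varepsilon(f'))$, to $(\varepsilon(f'),\varepsilon(f))$, or to $(0,0)$. The first case holds for $x=1$.
\end{itemize}

An acylindrically hyperbolic group acts acylindrically and non-elementarily on a hyperbolic Cayley graph \cite[Theorem 1.2]{Osin}. So for a product it suffices to apply Lemma \ref{lem:tree} to each factor.

For $\Mod(\Sigma)$, choose a curve $\gamma$ separating $\Sigma$ into subsurfaces $Y,Y'$ of positive complexity. Let $\Lambda$ be the image of the stabilizer of $Y$ in the automorphism group of the curve graph $\C(Y)$. By \cite{MM1,Bowditch}, Lemma \ref{lem:tree} applies to this action; in complexity one it is the classical action on the Farey graph. Lift the resulting free group to a group $F$ of mapping classes supported in $Y$. If some $\iota\in G$ interchanges $Y$ and $Y'$, transport all these data to $Y'$ by $\iota$. Otherwise, apply the lemma to $Y'$ separately.

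Let $\mu$ be a finite filling set of curves containing $\gamma$, and let $\pi_W$ denote subsurface projection. The maps $x\mapsto\pi_W(x\mu)$ are coarsely Lipschitz, uniformly in the non-annular subsurface $W$ \cite{MM2}. Put $\pi(x)=p(\pi_Y(x\mu))$ and $\pi'(x)=p'(\pi_{Y'}(x\mu))$, choosing a point in each projection. We have
\[
\pi_Y(xff'\mu)=x\,\pi_{W}(ff'\mu),\quad W=x^{-1}Y,
\]
and similarly for $Y'$. Also $\pi_Y(ff'\mu)=f\pi_Y(\mu)$ and $\pi_{Y'}(ff'\mu)=f'\pi_{Y'}(\mu)$. Thus Lemma \ref{lem:tree} gives (1). It also gives the first case of (2) if $x$ preserves $Y$, and the second if $x$ interchanges $Y$ and $Y'$.

Suppose $x\gamma\ne\gamma$, and let $W$ be $x^{-1}Y$ or $x^{-1}Y'$. We show that $\pi_W(ff'\mu)$ is uniformly close to $\pi_W(\mu)$, which gives the third case. If $\gamma$ cuts $W$, both sets contain $\pi_W(\gamma)$. Otherwise $W$ is a proper subsurface of $Y$, say, and $\pi_W(ff'\mu)=\pi_W(f\mu)$. The geodesic in $F$ from $1$ to $f$ maps to a uniform quasi-geodesic in $\C(Y)$. Outside a subsegment of bounded length, it stays far from the vertex $x^{-1}\gamma\subseteq\partial W$. The ends of this subsegment have uniformly close projections to $W$ by the Lipschitz property. So do the ends of each of the two remaining segments, by the bounded geodesic image theorem \cite[Theorem 3.1]{MM2}: a geodesic all of whose vertices cut $W$ has uniformly bounded projection to $\C(W)$.

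\smallskip
\noindent\textbf{Step II:} We verify the hypotheses of Lemma \ref{lem:loops} with $m=4$. The group $G$ is finitely presented.

Let $E$ consist of the elements $v_{i+1}v_i^{-1}$, $i\in\Z/4$, and their inverses, and put $U_L=v_1^L\langle E\rangle$. An $E$-word of length $e$ equals some $ff'$ with $\varepsilon(f)+\varepsilon(f')=0$ and $|\varepsilon(f)|\le e$. By (2), along any path in $\G$ the function $\phi$ changes by at most $e+O(n+1)$, and $\phi+\phi'$ changes by $O(n+1)$. Moreover, $\phi+\phi'=L+O(1)$ on $U_L$.

By (1), the sequences $\pi(v_1^j)$ and $\pi(v_3^j)$ tend to different ends of $T$. Choose an edge separating these ends, and let $\chi\colon G\to\{0,1\}$ record the side of it on which $\pi(x)$ lies. We label the sides so that $\chi=1$ on $v_1^jF'$ and $\chi=0$ on $v_3^jF'$ for all large $j$. Define $\chi'$ in the same way from $T'$, $v_2$ and $v_4$. Extend $(\chi,\chi')$ to a map from $\G$ to the boundary of $[0,1]^2$, sending each edge to a shortest path. Let $w$ be the degree of this map on a loop.

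Consider the $E$-loop of length $4L$ through $v_1^L,v_2^L,v_3^L,v_4^L$ read by the words $(v_{i+1}v_i^{-1})^L$, and cut it at a middle vertex of each side. For large $L$, the four arcs map into the four sides $\chi=1$, $\chi'=1$, $\chi=0$, $\chi'=0$ of the square, in this order. So $w=\pm1$ on this loop, proving (a).

Now take a loop that meets $U_L$ and has $w\ne0$. At the ends of an edge that changes $\chi$, we have $\phi=O(1)$. At the ends of an edge of the loop that changes $\chi'$, we have $\phi'=O(1)$, and hence $\phi=L+O(n+1)$. If one edge changes both, then $L=O(n+1)$, and (b) holds. Otherwise, since $w\neq0$, there are four edges in cyclic order that change $\chi,\chi',\chi,\chi'$ respectively. On each of the four arcs between them, $\phi$ changes by at least $L-O(n+1)$. So $e\ge4L-O(n+1)$, proving (b).
\end{proof}

\begin{theorem}\label{thm:braid}
The group $B_n$ has the Rips property if $n\le3$. If $n\ge4$, there is a generating set $S$ such that no $\vr{B_n,S}{r}$ is contractible.
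\end{theorem}
\begin{proof}
The group $B_1$ is trivial, $B_2\cong\Z$, and the pure braid group of $B_3$ is $F_2\times\Z$, the group of a path on three vertices. So Theorem \ref{thm:block} covers $n\le3$. The disc with $n$ punctures has complexity $n-2$, so Theorem \ref{thm:mcg} covers $n\ge5$.

For $B_4$ we verify (H1) and (H2). Let $\sigma_1,\sigma_2,\sigma_3$ be the Artin generators, and let $z_3\in B_3=\langle\sigma_1,\sigma_2\rangle$ and $z_4\in B_4$ be the full twists. Let $\rho$ be the retraction $B_4\to B_3$, $\sigma_3\mapsto\sigma_1$, followed by the quotient map to $V=B_3/\langle z_3\rangle\cong\mathrm{PSL}_2(\Z)$. The retraction sends $z_4$ to $z_3^2$, so $\rho$ is trivial on $\Z^2=\langle z_3,z_4\rangle$. The group $V$ has no non-trivial finite normal subgroup, so it contains a hyperbolically embedded free subgroup of rank four \cite[Theorem 1]{MS}. Lift this subgroup to $F\le B_3$. Then $F\times\Z^2\le B_4$ satisfies (H1).

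By a theorem of Hull and Osin \cite{HO}, a homomorphism from a hyperbolically embedded subgroup to $\R$ extends to a quasimorphism of the whole group. This gives $\alpha$ and $\beta$. Let $\tau_2$ be the fractional Dehn twist coefficient on $B_4$ \cite{Malyutin}. It is a homogeneous quasimorphism with $\tau_2(xz_4^k)=k$ for $x\in B_3$. Let $\nu$ be the exponent sum in the Artin generators, so that $\nu(z_3)=6$ and $\nu(z_4)=12$. Choose a quasimorphism $\theta$ on $V$ with $\theta\rho=\nu$ on $F$. Then $\tau_1=(\nu-12\tau_2-\theta\rho)/6$ completes (H2), and Theorem \ref{thm:diamond} applies.
\end{proof}

\section{Conclusion and Future Directions}\label{sec:end}

We have determined which right-angled Artin groups and which braid groups satisfy Rips's theorem for all word metrics. In particular, acting geometrically on a CAT(0) cube complex does not guarantee a contractible Vietoris-Rips complex for a given word metric. Our negative examples use non-standard generators, and say nothing about the standard ones.

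For punctured or closed surfaces of complexity at most one, the mapping class group is hyperbolic. So Theorem \ref{thm:C} leaves two such surfaces undecided.

\begin{ques}
Do the mapping class groups of the five-punctured sphere and the twice-punctured torus fail to have the Rips property?
\end{ques}

Theorem \ref{thm:block} passes to finite extensions, but our proof of Theorem \ref{thm:classification} uses retractions and does not.

\begin{ques}
Is the Rips property a commensurability invariant? Which Coxeter groups have it?
\end{ques}

Finally, we construct a homology class at each scale, but do not estimate how long it persists.

\begin{ques}
Let $S$ be a generating set of a right-angled Artin group $G$. Is there a function $f(r)=o(r)$ such that the inclusion $\vr{G,S}{r}\to\vr{G,S}{r+f(r)}$ is null-homotopic for all large $r$?
\end{ques}

\begin{thebibliography}{99}

\bibitem{AV} H. Adams and \v Z. Virk, {\em Lower bounds on the homology of Vietoris-Rips complexes of hypercube graphs}, Bull. Malays. Math. Sci. Soc. {\bf 47} (2024), Paper No. 72.

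\bibitem{BB} M. Bestvina and N. Brady, {\em Morse theory and finiteness properties of groups}, Invent. Math. {\bf 129} (1997), 445--470.

\bibitem{BBF} M. Bestvina, K. Bromberg, and K. Fujiwara, {\em Constructing group actions on quasi-trees and applications to mapping class groups}, Publ. Math. Inst. Hautes \'Etudes Sci. {\bf 122} (2015), 1--64.

\bibitem{Bowditch} B. H. Bowditch, {\em Tight geodesics in the curve complex}, Invent. Math. {\bf 171} (2008), 281--300.

\bibitem{BH} M. R. Bridson and A. Haefliger, {\em Metric spaces of non-positive curvature}, Springer, Berlin, 1999.

\bibitem{Helly} J. Chalopin, V. Chepoi, A. Genevois, H. Hirai, and D. Osajda, {\em Helly groups}, Geom. Topol. {\bf 29} (2025), 1--70.

\bibitem{Charney} R. Charney, {\em An introduction to right-angled Artin groups}, Geom. Dedicata {\bf 125} (2007), 141--158.

\bibitem{DGO} F. Dahmani, V. Guirardel, and D. Osin, {\em Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces}, Mem. Amer. Math. Soc. {\bf 245} (2017), no. 1156.

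\bibitem{DZ} R. Decker and M. C. B. Zaremsky, {\em Vietoris-Rips complexes of affine Coxeter groups}, arXiv:2610.38703, 2026.

\bibitem{DL} W. Dicks and I. J. Leary, {\em Presentations for subgroups of Artin groups}, Proc. Amer. Math. Soc. {\bf 127} (1999), 343--348.

\bibitem{GSS} R. K. Gupta, S. Sarkar, and S. Shukla, {\em On the Vietoris-Rips complexes of integer lattices}, arXiv:2511.04238, 2025.

\bibitem{HZ} S. Hulbert and M. C. B. Zaremsky, {\em Word length, Morse theory, and Vietoris-Rips complexes}, arXiv:2608.25614, 2026.

\bibitem{HO} M. Hull and D. Osin, {\em Induced quasicocycles on groups with hyperbolically embedded subgroups}, Algebr. Geom. Topol. {\bf 13} (2013), 2635--2665.

\bibitem{LS} K. Li and L. J. S\'anchez Salda\~na, {\em Contractible Rips complexes of groups via metric gluings}, arXiv:2608.24279, 2026.

\bibitem{MS} J. Maher and A. Sisto, {\em Random subgroups of acylindrically hyperbolic groups and hyperbolic embeddings}, arXiv:1701.00253, 2017.

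\bibitem{Malyutin} A. V. Malyutin, {\em Twist number of (closed) braids}, St. Petersburg Math. J. {\bf 16} (2005), 791--813.

\bibitem{MM1} H. A. Masur and Y. N. Minsky, {\em Geometry of the complex of curves I: Hyperbolicity}, Invent. Math. {\bf 138} (1999), 103--149.

\bibitem{MM2} H. A. Masur and Y. N. Minsky, {\em Geometry of the complex of curves II: Hierarchical structure}, Geom. Funct. Anal. {\bf 10} (2000), 902--974.

\bibitem{Osin} D. Osin, {\em Acylindrically hyperbolic groups}, Trans. Amer. Math. Soc. {\bf 368} (2016), 851--888.

\bibitem{Vietoris} L. Vietoris, {\em \"Uber den h\"oheren Zusammenhang kompakter R\"aume und eine Klasse von zusammenhangstreuen Abbildungen}, Math. Ann. {\bf 97} (1927), 454--472.

\bibitem{Virk} \v Z. Virk, {\em Contractibility of the Rips complexes of integer lattices via local domination}, Trans. Amer. Math. Soc. {\bf 378} (2025), 1755--1770.

\bibitem{WZ} Q. Wang and L. Zhou, {\em Vietoris-Rips contractibility for dense subsets of finite-dimensional normed spaces}, arXiv:2406.08664.

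\bibitem{Zar22} M. C. B. Zaremsky, {\em Bestvina-Brady discrete Morse theory and Vietoris-Rips complexes}, Amer. J. Math. {\bf 144} (2022), 1177--1200.

\bibitem{Zar26} M. C. B. Zaremsky, {\em Contractible Vietoris-Rips complexes of $\Z^n$}, Proc. Amer. Math. Soc. (2026); arXiv:2410.11993.

\end{thebibliography}

\end{document}
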